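\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\1}{\mathbf{1}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The Reverse Voter Model with Rewiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a voter model on a coevolving network in which a random individual
contacts a random neighbour. If the two disagree, then with probability $\Phi$
the caller moves the edge to a random individual. Otherwise the caller converts
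the neighbour (reverse rule) or is converted (direct rule). Nardini, Kozma and
Barrat predicted in 2008 that under the reverse rule rewiring prolongs the
coexistence of the two opinions from linear to exponential time. We prove this
for sparse Erd\H{o}s--R\'enyi graphs of large constant mean degree and every
$\Phi>0$ that is not close to $1$. Both opinion frequencies approach $\frac12$
and stay close to it for a time exponential in the population size, and about
half of the edges remain discordant. Under the direct rule, an initial majority
takes over almost the whole population after linearly many changes.\\
{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35,
Secondary 05C80, 91D30}
\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
People adapt their opinions to their acquaintances, and their acquaintances to
their opinions. Voter models with rewiring are among the simplest descriptions
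of this feedback, see \cite{HN,Detal}. Since rewiring acts only on edges between
disagreeing individuals, one expects it to shorten the period of disagreement.

Nardini, Kozma and Barrat \cite{NKB} found that it can have the opposite effect,
and that this depends on a seemingly minor detail, namely who copies whom. On a
fixed homogeneous random network of $N$ individuals, consensus takes a time of
order $N$ whether the caller copies the neighbour or the neighbour copies the
caller \cite{SAR}. With rewiring, their simulations and mean-field equations
gave a time of order $\log N$ in the first case and a time exponential in $N$ in
the second. Rogers and Gross \cite{RG} later analysed the same dichotomy by a
diffusion approximation. We know of no proof of the exponential lower bound for
any choice of parameters. The purpose of this paper is to give one in the sparse
regime in which it was predicted.

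\paragraph*{Model}
Each vertex of a graph holds the opinion $+1$ or $-1$ and contacts a uniformly
chosen neighbour at rate $1$. If they disagree, then with probability $\Phi$ the
caller replaces this neighbour by a uniformly chosen vertex. Otherwise one
opinion is copied: the caller's under the \emph{reverse rule}, and the
neighbour's under the \emph{direct rule}.

Let the mean degree $L$ be a large constant. We show that under the reverse rule
the average opinion $m$ stays close to a solution of
$\dot m=-\frac{\Phi}{2L}m(1-m^2)$ up to time $e^{cN}$. Thus a small minority
grows to half of the population and remains there. The direct rule leads to the
same equation with the opposite sign, and from an unbalanced start the process
is absorbed after $O(N)$ changes.

\paragraph*{Challenges}
The network and the opinions drive each other, so there is no duality with
coalescing random walks. Two further problems arise because $L$ is fixed.
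First, a positive fraction of the vertices has very small degree. These vertices
are especially influential under the reverse rule, while the restoring drift is
only of order $\Phi/L$. Second, concordant edges are never moved. A set of
$o(N)$ vertices that almost always agree could therefore collect edges, slowly
enough to escape any law of large numbers, until the rest of the network falls
apart. Excluding this for an exponentially long time is the main part of the
proof.

\paragraph*{Structure of the paper}
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} contains
the theorems. In Section~\ref{sec:discussion} we compare them with earlier work
and say what remains open. Section~\ref{sec:construction} introduces the
construction and the auxiliary processes for the proofs, which are given in
Section~\ref{sec:proofs}.

\section{Model and Notation}\label{sec:model}

The state at time $t\ge0$ consists of a simple graph $G_t=(V,E_t)$ on
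$V=\{1,\dots,N\}$ and of opinions $\sigma(t)\in\{-1,1\}^V$. An edge is
\emph{discordant} if its endpoints hold different opinions. Fix $\Phi\in(0,1)$.
At rate $1$, each non-isolated vertex $i$ picks a uniform neighbour $j$. If $ij$
is discordant, then
\begin{itemize}
\item with probability $1-\Phi$ we set $\sigma_j:=\sigma_i$ under the
\emph{reverse rule}, and $\sigma_i:=\sigma_j$ under the \emph{direct rule};
\item with probability $\Phi$ we pick $z\in V$ uniformly and replace $ij$ by
$iz$, provided that $z$ is neither $i$ nor a neighbour of $i$.
\end{itemize}
In all other cases nothing happens. The process is absorbed at the first time
$\tau_{\mathrm{abs}}$ at which no edge is discordant.

We write $k_v$ for the degree of $v$ and omit the time when it is clear. The
mean degree $L=N^{-1}\sum_vk_v$ is conserved. Let $m_t=N^{-1}\sum_v\sigma_v(t)$
and let $\rho_t$ be the fraction of edges that are discordant. For $S\subset V$,
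let $e_t(S)$ be the number of edges between $S$ and $V\setminus S$, and put
$\|S\|=\min(|S|,N-|S|)$.

\begin{definition}
The initial graph $G_0$ is \textbf{homogeneous} if
\begin{enumerate}
\item[(H1)] $\sum_v(1+k_v)\1\{|k_v-L|>L^{2/3}\}\le e^{-L^{1/4}}N$,
\item[(H2)] $e_0(S)\ge\frac L5\|S\|-N$ for all $S\subset V$,
\item[(H3)] $\max_vk_v\le N^{1/5}$.
\end{enumerate}
\end{definition}

\begin{remark}
For large fixed $\lambda$, the Erd\H{o}s--R\'enyi graph $G(N,\lambda/N)$ is
homogeneous with probability tending to $1$, and $L\to\lambda$ in probability.
Indeed, (H1) follows from the law of large numbers for the degrees and the
Poisson tail bound, and (H3) is standard. For (H2), the binomial variable
$X=e_0(S)$ satisfies $\IE X\ge\lambda\|S\|/2$ and $\IE e^{-X}\le e^{-\IE X/2}$.
Hence $X\ge\IE X/2-N$ except with probability $e^{-N}$, and there are $2^N$
sets.
\end{remark}

\section{Main Results}\label{sec:results}

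The solution of $\mu'=-\frac12\mu(1-\mu^2)$ with $\mu(0)=m_0$ is
\[
\mu(s)=\frac{m_0}{\sqrt{m_0^2+(1-m_0^2)e^{s}}},
\]
and it tends to $0$ if $|m_0|<1$. Our main result says that under the reverse
rule $m_t$ follows this curve for an exponentially long time. The initial
opinions may be placed arbitrarily.

\begin{theorem}\label{thm:reverse}
For every $\delta\in(0,\frac12)$ there is $L_0$ with the following property. For
all $\Phi\in(0,1-\delta]$ and $L_1\ge L_0$ there is $c>0$ such that the
following holds for large $N$. Start the reverse rule from a homogeneous graph
with $L\in[L_0,L_1]$ and from any opinions with $|m_0|\le1-\delta$. Then, with
probability at least $1-e^{-cN}$, we have $\tau_{\mathrm{abs}}>e^{cN}$ and
\begin{align*}
|m_t-\mu(\Phi t/L)|&\le\delta&&\text{for all }0\le t\le e^{cN},\\
|\rho_t-\tfrac12(1-m_t^2)|&\le\delta&&\text{for all }L/\Phi\le t\le e^{cN}.
\end{align*}
\end{theorem}

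Note that $L_0$ does not depend on $\Phi$. An arbitrarily small rewiring
probability therefore suffices for exponentially long coexistence. The direct
rule behaves very differently on the same graphs.

\begin{theorem}\label{thm:direct}
For every $\delta\in(0,\frac12)$ there are $L_0$ and $C$ with the following
property. Fix $\Phi\in(0,1-\delta]$ and $L_1\ge L_0$. Start the direct rule from
a homogeneous graph with $L\in[L_0,L_1]$ and from any opinions with
$m_0\ge\delta$. Then, with probability tending to $1$ as $N\to\infty$, the
process is absorbed after at most $CLN/\Phi$ changes of state, and
$m_{\tau_{\mathrm{abs}}}\ge1-\delta$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection*{Comparison with earlier work}
The closest rigorous work is that of Basu and Sly \cite{BS}. They treat dense
graphs and select a uniform edge in each step, and they prove a transition
between rapid fragmentation and a polynomially long period of disagreement. See
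\cite{BDZ} for graphs of intermediate density. When edges are selected
uniformly, the number of vertices with opinion $+1$ is a time-changed simple
random walk, so the expected number of opinion changes is at most $N^2/4$. The
behaviour in Theorem~\ref{thm:reverse} cannot occur there. We follow \cite{BS}
in stopping the process when a list of regularity conditions fails, and in
treating the graph as fixed over short periods.

On a fixed graph, the sum of the opinions is a martingale if it is weighted by
$k_v$ under the direct rule and by $1/k_v$ under the reverse rule
\cite{SES,SAR}. Toruniewska et al.\ \cite{TKSH} found an affine weight that is
conserved on average when edges are rewired to vertices of the same opinion. We
modify the classical weights in this spirit, so that the only remaining drift
comes from the new endpoint of a rewired edge.

Each use of a discordant edge leads to an opinion update or to the removal of
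the edge with fixed odds, so the two counts are proportional. Eichhorn, Hermann
and Seiler \cite{EHS} use this for the whole graph in a model with edge
deletion. We use it at each single vertex. A vertex keeps receiving edges, so
unless its degree grows it must keep losing edges, and hence it must keep
changing its opinion. This is what prevents small sets from collecting edges.

\subsection*{Open questions}
Our constant $L_0$ is very large, and the value $L=10$ used in the simulations
of \cite{NKB} is not covered. We do not prove a matching upper bound on
$\tau_{\mathrm{abs}}$ in Theorem~\ref{thm:reverse}. Theorem~\ref{thm:direct}
confirms only part of the prediction for the direct rule: it counts changes
rather than time, and it excludes a balanced start. The following statement from
\cite{NKB} remains open.

\begin{conjecture}
Let $\lambda$ be large and $\Phi$ not too close to $1$. Under the direct rule on
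$G(N,\lambda/N)$ with independent uniform opinions, $\tau_{\mathrm{abs}}$ is of
order $\log N$.
\end{conjecture}

\section{Construction}\label{sec:construction}

\paragraph*{Arrows}
From now on we measure time in units of $1/\Phi$ and put $\beta=(1-\Phi)/\Phi$.
Our assumptions give $\beta\ge\delta$. Every vertex is the \emph{source} of
\emph{rewiring arrows} at rate $1$ and of \emph{voting arrows} at rate $2\beta$.
The \emph{target} of an arrow is a uniform neighbour of its source, and arrows
of isolated vertices have no effect. A voting arrow carries a fair coin and is
carried out only if the coin shows heads. A rewiring arrow carries a uniform
\emph{label} $z\in V$, which is \emph{admissible} if it is neither the source
nor one of its neighbours. The rewiring arrows with a given source and label
form independent Poisson processes of rate $1/N$.

\paragraph*{Rates}
Let $A_v$ be the fraction of the edges at $v$ that are discordant, with $A_v=0$
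if $k_v=0$. Put
\[
a=\frac1N\sum_vA_v,\qquad q_v=\sum_{j\sim v}\frac1{k_j},\qquad
p_v=\sum_{j\sim v}\frac{\1\{\sigma_j\ne\sigma_v\}}{k_j}.
\]
Then $\sum_vp_v=aN$, and $\sum_vq_v$ is the number of non-isolated vertices.
Under the reverse rule $\sigma_v$ flips at rate $\beta p_v$. In a rewiring the
target \emph{loses} an edge, the label \emph{gains} one, and the source keeps
its degree. The rates $r_v^-$ and $r_v^+$ at which $v$ loses and gains edges
satisfy
\begin{equation}\label{eq:rates}
\begin{gathered}
r_v^-\le p_v,\qquad a-\frac{k_v+1}N\le r_v^+\le a,\\
\sum_v(p_v-r_v^-)=\sum_v(a-r_v^+)=\sum_iA_i\frac{k_i+1}N\le L+1.
\end{gathered}
\end{equation}
Grouping terms by edges gives, for any function $h$,
\begin{equation}\label{eq:edge}
\sum_{v:k_v>0}h(k_v)(q_v-1)
=-\sum_{vw\in E}\big(h(k_v)-h(k_w)\big)\Big(\frac1{k_v}-\frac1{k_w}\Big).
\end{equation}

\paragraph*{Veiled vertices}
Consider the reverse rule. An arrow \emph{touches} its source and its target,
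but not its label. We call $v$ \emph{veiled}, and write $\xi_v=1$, if the last
arrow that touched $v$ was a voting arrow with target $v$ along a discordant
edge. Otherwise $\xi_v=0$. The coin of that arrow decides the value of
$\sigma_v$. The dynamics consult $\sigma_v$ only at arrows that touch $v$, so we
may postpone tossing the coin until the next such arrow. The graph and the set
of veiled vertices are known at all times in this postponed construction.

\paragraph*{Classes of edges}
In a rewiring the old edge \emph{dies} and the new edge is \emph{born}. The
\emph{birth degree} of an edge at an endpoint $v$ is the value of $k_v$ just
after the birth. For initial edges it is $k_v(0)$. For every $K$,
\begin{equation}\label{eq:own}
\text{at most $K$ of the edges at $v$ have birth degree at most $K$ at $v$,}
\end{equation}
because all these edges were present when the last of them was born.

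A \emph{class} is a rule which assigns an edge at its birth to none, one or both
of its endpoints, called its \emph{owners}. The rule may depend on the birth
degrees and on which endpoint was the source. The \emph{members} of the class
are the pairs of a present edge and an owner, and $x_v\le k_v$ is the number of
members owned by $v$. For a time interval $I$ let
\[
\nu(I)=LN+\#\{\text{members created by rewirings during }I\}.
\]
A class never has more than $LN$ members, so at most $\nu(I)$ members die during
$I$.

\section{Proofs}\label{sec:proofs}

The constants $C,c_0,c_1,R_0$ and those implicit in $O(\cdot)$ depend only on
$\delta$, and $C$ may change from line to line. We always take $L$ large in
terms of all constants chosen before it, and then $N$ large. A statement holds
\emph{with overwhelming probability} (w.o.p.) if, for some
$c=c(\delta,\Phi,L_1)>0$, it holds at all times up to $e^{cN}$ with probability
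at least $1-e^{-cN}$. By a union bound, it suffices to have an exponentially
small failure probability for each starting time in $N^{-1}\mathbb N_0$.

\begin{lemma}\label{lem:conc}
\begin{enumerate}
\item[(a)] Let $Z$ increase only at arrows, by amounts in $[0,B]$ determined by
the past and the arrow. Let $\Lambda$ be its compensator. Fix $s\ge0$ and
$x,\theta>0$. With probability at least $1-3e^{-x}$, the increments over $[s,t]$
satisfy, for all $t\ge s$,
\[
\tfrac12\Lambda-Bx\le Z\le2\Lambda+Bx
\qquad\text{and, if }B=1,\qquad Z\le(e^\theta\Lambda+x)/\theta .
\]
\item[(b)] Let $Y$ be a function of the state whose jumps are at most $B/N$,
with $B$ independent of $N$. For every $\varepsilon>0$, w.o.p.\ the martingale
part of $Y$ changes by at most $\varepsilon(1+t-s)$ over every interval $[s,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the maximal inequality to the supermartingales
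$e^{(\Lambda/2-Z)/B}$, $e^{(Z-2\Lambda)/B}$ and $e^{\theta Z-e^\theta\Lambda}$.
For (b) we use Freedman's inequality \cite{Fr}: a martingale with jumps at most
$b$ and predictable quadratic variation at most $w$ moves by $y$ or more with
probability at most $2\exp(-y^2/(2w+2by))$. Apply it on each unit interval with
$b=B/N$, $w=(1+2\beta)B^2/N$ and $y=\varepsilon/4$.
\end{proof}

Unless stated otherwise, we use (a) with $x=N$ on intervals $I=[s,t]$ with
integer $s$.

We now outline the proof of Theorem~\ref{thm:reverse}. Put $\alpha=\delta/50$
and let $\eta\in(0,\alpha/600]$ be a small constant that will depend only on
$\delta$. The constants $C,c_0,c_1,R_0$ will not depend on $\eta$. Let
$\vartheta$ be the first time at which one of the conditions
\begin{equation}\label{eq:good}
a\ge\alpha,\qquad\sum_v|k_v-L|\le\eta LN,\qquad|m|\le1-\frac\delta2
\end{equation}
fails. At time $\vartheta$ the last two bounds can be exceeded only by $2$ and
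$2/N$, which is harmless below. We show that up to time $\vartheta$ there are
very few vertices of small degree, all large sets have large cuts, and few edges
lie at vertices of large degree. On such a graph the opinions mix long before
the edges change appreciably. This lets us compute the drifts of the degrees and
of the average opinion, and these show that none of the conditions
\eqref{eq:good} can fail.

\subsection{Small degrees and cuts}

The two lemmas of this subsection hold for both rules.

\begin{lemma}\label{lem:low}
There is $c_0>0$ such that w.o.p., for all $t\le\vartheta$, at most $L^{-600}N$
vertices have degree below $c_0L$.
\end{lemma}

\begin{proof}
Put $y_n=\frac\alpha{200}L^{-n/2}$ and $\kappa_n=\frac L2(\alpha^2/2000)^n$. We
show for $0\le n\le1200$ that w.o.p.\ at most $y_nN$ vertices have degree below
$\kappa_n$ at any time $t\le\vartheta$.

First let $t\le L/10$. Put $\theta=(\log L)^2/L$ and
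$Y=N^{-1}\sum_ve^{-\theta k_v}$. The drift of $Y$ is at most
$2\theta N^{-1}\sum_vq_ve^{-\theta k_v}$, which is at most $2\theta Y$ by
\eqref{eq:edge}. By (H1) we have $Y_0\le2e^{-0.9\theta L}$.
Lemma~\ref{lem:conc}(b) and Gronwall's inequality give
$Y_t\le3e^{-0.7\theta L}$. Hence at most $3e^{-0.2(\log L)^2}N\le y_{1200}N$
vertices have degree below $L/2$.

For $t\ge L/10$ we use induction on $n$. The case $n=0$ follows from
\eqref{eq:good}. Assume the claim for $n$, and write $y=y_n$, $\kappa=\kappa_n$
and $\ell=\alpha\kappa/200$. Choose an integer $s$ with $\ell/2\le t-s\le\ell$.
Let $B$ be the set of vertices whose degree is below $\kappa/2$ at some time in
$[s,t]$. A vertex of $B$ either has $k_v(t)<\kappa$ or is the label of more than
$\kappa/2$ arrows in $[s,s+\ell]$. The latter events are independent and have
probability at most $e^{-L/C}$. So $|B|\le2yN$ w.o.p.

Suppose that all vertices of a set $S$ of size $\lceil y_{n+1}N\rceil$ have
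degree below $\kappa_{n+1}$ at time $t$. There are at most $e^{5yN\log(1/y)}$
pairs of sets of size at most $2yN$. We may therefore use
Lemma~\ref{lem:conc}(a) for all possible $S$ and $B$ at once, with
$x=6yN\log(1/y)$. For large $L$ we have $x\le\alpha\ell|S|/1000$.

Call an edge young if it was born after $s$, and let $U$ count the ends of young
edges in $S$. Each such end comes from an arrow with source or label in $S$, so
$U\le5\ell|S|$ throughout. Every gain in $S$ increases $U$, and $U$ decreases
only when a vertex of $S$ loses a young edge. During $[s,t]$:
\begin{itemize}
\item The gains have total rate at least $\alpha|S|-L-1$ by \eqref{eq:rates}, so
there are at least $0.248\,\alpha\ell|S|$ of them.
\item Losses of young edges caused by sources of degree at least $\kappa/2$ have
rate at most $2U/\kappa$. There are at most $0.101\,\alpha\ell|S|$ of them.
\item Every other such loss removes a young edge between $S$ and $B$. Arrows
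that can create these edges have rate at most $2|S||B|/N\le4y|S|$. So there are
at most $0.041\,\alpha\ell|S|$ such losses.
\end{itemize}
Thus $U(t)>\alpha\ell|S|/10=\kappa_{n+1}|S|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
There is $c_1>0$ such that w.o.p., for all $t\le\vartheta$ and every
$X:V\to[-1,1]$ with median $u$,
\[
\sum_{vw\in E_t}|X_v-X_w|\ge c_1L\sum_v|X_v-u|-CN .
\]
\end{lemma}

\begin{proof}
By integrating over the level sets of $X$, it suffices to show
$e_t(S)\ge c_1L\|S\|-CN$ for all $S$. We use Lemma~\ref{lem:conc}(a) for all
$2^N$ sets at once. Put $\ell=\alpha c_0L/200$. By Lemma~\ref{lem:low}, the
edges of any collection of size $U$ die at total rate at most $2U/(c_0L)+N/L$.

If $t\le\ell$, then at most $e_0(S)/2+CN$ of the initial edges of the cut have
died, and (H2) gives the claim. Otherwise choose an integer $s$ with
$\ell/2\le t-s\le\ell$. Edges of the cut are born at a rate between
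$\alpha\|S\|-L$ and $2\|S\|$. So the number born during $[s,t]$ lies between
$\alpha\ell\|S\|/4-CN$ and $4\ell\|S\|+N$. At most
$16\ell^2\|S\|/(c_0L)+CN=0.08\,\alpha\ell\|S\|+CN$ of them die by time $t$.
\end{proof}

\subsection{Large degrees}

In this subsection we consider the reverse rule. The first lemma says that a
vertex which is often contacted along discordant edges also gets rid of the
edges that it owns, whatever the other endpoints of these edges do.

\begin{lemma}\label{lem:flush}
Fix a class, $1\le K\le N^{3/4}$ and $\omega\ge1$. W.o.p., for every interval
$I$ with integer left endpoint,
\[
\int_I\sum_vx_vp_v\1\{k_v\le K,\ q_v\le\omega\}\,dt\le CK\omega\,\nu(I).
\]
\end{lemma}

\begin{proof}
Let $J=\int_I\sum_vx_v\xi_v\1\{k_v\le3K\}\,dt$. A \emph{test} is a rewiring
arrow with an admissible label whose source is veiled and owns the edge used.
Tests occur at rate at least $(6K)^{-1}\sum_vx_v\xi_v\1\{k_v\le3K\}$, so there
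are at least $J/(12K)-N$ tests during $I$.

Use the postponed construction. At a test, first toss the coin of the target if
the target is veiled, and then toss the coin of the source. The edge is
discordant, and hence dies, with conditional probability exactly $\frac12$. If
$n$ tests have caused $n'$ deaths, then $e^{n/4-n'}$ is a supermartingale, so
$n'\ge n/4-N$ w.o.p. Since $n'\le\nu(I)$, we obtain
\begin{equation}\label{eq:J}
J\le CK\nu(I).
\end{equation}

As $p_v\le q_v$, veiled vertices contribute at most $\omega J$ to the integral
in the lemma. Let $J'$ be the contribution of the other vertices. Consider
\[
\Psi=\sum_vx_v\xi_v\chi_v,\qquad\chi_v=(3-k_v/K-q_v/\omega)_+ .
\]
An unveiled vertex with $k_v\le K$ and $q_v\le\omega$ becomes veiled at rate
$2\beta p_v$, and its term then increases by at least $x_v$. These increases add
up to at least $\beta J'-KN$.

A positive term has $\xi_v=1$, $k_v\le3K$ and $q_v\le3\omega$. It can decrease
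for four reasons.
\begin{itemize}
\item The vertex is touched. This has rate at most $(1+2\beta)(1+3\omega)$ and
costs at most $3x_v$.
\item The vertex gains an edge. This has rate at most $1$, and the change of
$k_v$ costs at most $x_v/K$.
\item The value $q_v$ increases, which costs $x_v/\omega$ per unit. New
neighbours arrive at rate at most $2$ and add at most $1$ each. A neighbour $j$
loses one of its other edges at rate at most $k_j-1$, which adds
$1/(k_j(k_j-1))$. So the mean rate of increase is at most $2+q_v$.
\item A member dies. This costs at most $3$.
\end{itemize}
One arrow increases the values $q_v$ by at most $3$ in total. The first three
kinds of decrease thus have jumps at most $CK$ and compensator at most
$C(1+\beta)\omega J$. Since $0\le\Psi\le3LN$, the increases exceed the decreases
by at most $3LN$. Lemma~\ref{lem:conc}(a) gives
\[
\beta J'\le C(1+\beta)\omega J+CK\nu(I).
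\]
Now use \eqref{eq:J} and $\beta\ge\delta$.
\end{proof}

A vertex of moderate degree gains edges all the time, so it must also lose them.
Together with the previous lemma, this bounds the lifetime of its edges.

\begin{lemma}\label{lem:life}
Fix a class, $1\le K\le N^{0.7}$ and $0<\kappa\le K$. W.o.p.\ the following
holds for every interval $I\subset[0,\vartheta]$ with integer left endpoint. If
at most $n$ non-isolated vertices have degree below $\kappa$ at any time in $I$,
then
\[
\int_I\sum_vx_v\1\{k_v\le K\}\,dt\le C\frac{K^2}\kappa\nu(I)+CKn|I| .
\]
\end{lemma}

\begin{proof}
Consider $\Psi=\sum_vx_v\min(k_v,2K)\le2KLN$. If $k_v\le K$, then gains occur at
rate at least $\alpha/2$ and increase the term of $v$ by at least $x_v$. A
decrease of $k_v$ costs at most $x_v\1\{k_v\le3K\}$, and the death of a member
costs at most $2K$. By Lemma~\ref{lem:conc}(a),
\[
\frac\alpha4\int_I\sum_vx_v\1\{k_v\le K\}\,dt
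\le2\int_I\sum_vx_vp_v\1\{k_v\le3K\}\,dt+CK\nu(I).
\]
Put $\omega=6K/\kappa$. Lemma~\ref{lem:flush} bounds the terms with
$q_v\le\omega$. Let $q_v^-$ be the part of $q_v$ that comes from neighbours of
degree below $\kappa$, so that $\sum_vq_v^-\le n$. If $k_v\le3K$ and
$q_v>\omega$, then $p_v\le q_v\le2q_v^-$. These terms add up to at most $6Kn$.
\end{proof}

In both lemmas the failure probability is at most $Ce^{-N}$ for each left
endpoint. We can therefore use them for $O(\log N)$ classes and parameters at
once.

Call $I\subset[0,\vartheta]$ a \emph{$W$-window} if its left endpoint is an
integer and $W\le|I|\le W+1$, and write $\langle\cdot\rangle$ for the time
average over $I$. Every time $t\in[W,\vartheta]$ is the end of a $W$-window, and
the size of a class at time $t$ is at most
\begin{equation}\label{eq:window}
\av{\sum_vx_v}+\#\{\text{members born during }I\}.
\end{equation}
For $t<W$ we simply count the initial members and the births in $[0,t]$.

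Edges between two vertices of degree about $LR$ are born at rate $O(N/R^2)$, and
Lemma~\ref{lem:life} allows them a lifetime of order $LR^2$. This only gives the
trivial bound $O(LN)$ on their number. The next proposition gains the missing
power of $R$. Put $\gamma=1/200$. Let $\cD_R$ be the class of edges whose
smaller birth degree lies in $[LR,LR^{1+\gamma})$. The owner is an endpoint at
which the smaller birth degree is attained.

\begin{proposition}\label{prop:double}
There is $R_0$ such that for $R_0\le R\le N^{2/3}/L$, w.o.p.\ for all
$t\le\vartheta$, the class $\cD_R$ has at most $CLN/\log R$ members other than
initial edges. This holds simultaneously for any $O(\log N)$ values of $R$.
\end{proposition}

\begin{proof}
We set
\begin{gather*}
W=LR^{2-\gamma},\qquad\kappa=LR^{-\gamma},\qquad\omega=R^{1-4\gamma},\qquad
\bar b=\lceil LR^{4/5}\rceil,\\
K_1=LR^{1-6\gamma},\qquad K_2=LR^{1-2\gamma},\qquad K_3=LR^{1+2\gamma}.
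\end{gather*}
At most $n=NR^{-3}$ non-isolated vertices have degree below $\kappa$. Indeed, if
$R^\gamma\ge L$ there are none. Otherwise $R^3<L^{600}$ and $\kappa\le c_0L$, so
Lemma~\ref{lem:low} applies.

At most $2N/R$ vertices have degree at least $LR-1$. So members of $\cD_R$ are
born at rate at most $4N/R^2$. By Lemma~\ref{lem:conc}(a) with
$e^\theta=R^\gamma$, at most $CLN/\log R$ are born in an interval of length
$W+1$. In particular $\nu(I)\le CLN$ for every $W$-window $I$. By
\eqref{eq:window} it suffices to prove
\begin{equation}\label{eq:goal}
\av{\sum_vx_v}\le CLNR^{-\gamma}.
\end{equation}
Here and below $x_v$ refers to $\cD_R$. By \eqref{eq:own} we have
$x_v\le LR^{1+\gamma}$.

\emph{Step 1: owners of small or very large degree.} At most $LN/K_3$ vertices
have degree above $K_3$. Together with Lemma~\ref{lem:life} for $K=K_2$, this
gives
\begin{equation}\label{eq:step1}
\av{\sum_vx_v\1\{k_v\le K_2\text{ or }k_v>K_3\}}\le CLNR^{-\gamma}.
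\end{equation}

\emph{Step 2: vertices of large degree have few neighbours of small degree.} Let
$\cH$ be the class in which $j$ owns the edge $jv$ if its birth degree at $v$
exceeds $K_1$. Members are born at rate at most $4NR^{-1+6\gamma}$, so this
class has $\nu(I)\le CWNR^{-1+6\gamma}$. For fixed $r\in[1,R^{1/4}]$,
Lemma~\ref{lem:life} yields
\begin{equation}\label{eq:H}
\av{\#\{\text{members of $\cH$ whose owner has degree at most }Lr\}}
\le CLNr^2R^{-1+7\gamma}.
\end{equation}
We draw two conclusions.

Suppose that $k_v\le2K_3$ and $q_v>\omega$. Neighbours of degree above
$6LR^{6\gamma}$ contribute at most $\omega/3$ to $q_v$. For all but $3n$ such
vertices we also have $q_v^-\le\omega/3$. Then $v$ has at least
$\kappa\omega/3=LR^{1-5\gamma}/3$ neighbours of degree at most $6LR^{6\gamma}$.
By \eqref{eq:own}, all but $K_1$ of them own their edge to $v$ in $\cH$. So
\eqref{eq:H} with $r=6R^{6\gamma}$ gives
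\begin{equation}\label{eq:largeq}
\av{\#\{v:k_v\le2K_3,\ q_v>\omega\}}\le CNR^{-2+24\gamma}.
\end{equation}

Call an edge \emph{light at $v$} if it was born with label $v$, with birth
degree above $K_1$ at $v$, and with a source of degree at most $2L/\alpha$. Let
$b_v$ be the number of present edges that are light at $v$. The source of a
light edge owns it in $\cH$. By \eqref{eq:own}, a vertex is the source of at
most $2L/\alpha$ present light edges. Sources whose current degree exceeds
$LR^{1/4}$ thus account for at most $CLNR^{-1/4}$ light edges. For the other
sources we use \eqref{eq:H} with $r=R^{1/4}$. Hence
$\langle\sum_vb_v\rangle\le CLNR^{-1/4}$, and so
\begin{equation}\label{eq:largeb}
\av{\sum_vx_v\1\{b_v\ge\bar b\}}\le CLNR^{\gamma-1/20}.
\end{equation}

\emph{Step 3: the remaining owners.} Consider
\[
\Psi=\sum_vx_v\min(b_v,\bar b)\,(2-k_v/K_3)_+\le2\bar bLN .
\]
Let $K_2<k_v\le K_3$ and $b_v<\bar b$. At most $\alpha N/2$ vertices have degree
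above $2L/\alpha$. So $b_v$ increases at rate at least
$\alpha/2-(K_3+1)/N\ge\alpha/3$. Each such increase raises $\Psi$ by at least
$x_v$, where we count the accompanying change of $k_v$ separately. The term of
$v$ can decrease only if $k_v\le2K_3$, and only for the following reasons.
\begin{itemize}
\item While $b_v\le\bar b$, an edge that is light at $v$ is moved by its other
endpoint. This costs at most $2x_v$. If $q_v\le\omega$, we bound the rate by
$p_v$. By Lemma~\ref{lem:flush}, the total mean cost per unit time is then at
most $CK_3\omega LN/W=CLNR^{-\gamma}$. If $q_v>\omega$, we bound the rate by
$\bar b/\kappa+q_v^-$. By \eqref{eq:largeq}, the total mean cost per unit time
is then at most
\[
CLR^{1+\gamma}\big(R^{4/5+\gamma}NR^{-2+24\gamma}+n\big)
\le CLNR^{-1/5+26\gamma}.
\]
\item While $b_v\le\bar b$, the vertex $v$ itself moves such an edge. This costs
at most $2x_v$ and has rate at most $\1\{k_v\le K_2\}+\bar b/K_2$. By
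\eqref{eq:step1}, the total mean cost per unit time is at most $CLNR^{-\gamma}$.
\item The degree $k_v$ increases. This has rate at most $1$ and costs at most
$x_v\bar b/K_3$, which gives at most $CLNR^{-1/5}$ per unit time in total.
\item A member of $\cD_R$ dies. This costs at most $2\bar b$ and happens at most
$CLN$ times.
\end{itemize}
All jumps are at most $CLR^{1+\gamma}$, and $-\frac15+26\gamma<-\gamma$.
Comparing increases and decreases by Lemma~\ref{lem:conc}(a), we get
\[
\frac\alpha6\av{\sum_vx_v\1\{K_2<k_v\le K_3,\ b_v<\bar b\}}
\le CLNR^{-\gamma}+C\,\frac{\bar bLN+LR^{1+\gamma}N}W\le CLNR^{-\gamma}.
\]
Together with \eqref{eq:step1} and \eqref{eq:largeb}, this proves
\eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:volume}
Let $R\ge R_0^{50}$ be fixed and let $L$ be large in terms of $R$. W.o.p., for
all $t\le\vartheta$,
\[
\sum_vk_v\1\{k_v>RL\}\le\frac{CLN}{\log R}.
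\]
\end{proposition}

\begin{proof}
We split the edges $jv$ at vertices $v$ with $k_v>RL$ into three groups. The
first group consists of those with birth degree at most $LR^{1/2}$ at $v$. By
\eqref{eq:own} it contributes at most $LNR^{-1/2}$. Initial edges outside this
group contribute at most $N$ by (H1).

The second group consists of the other edges with birth degree below $LR^{1/50}$
at $j$. Consider the class of all edges with these birth degrees, with owner
$j$, and take $W=LR^{1/4}$. Members are born at rate at most $4NR^{-1/2}$, so at
most $CLNR^{-1/4}+CN$ are born in an interval of length $W+1$. By
\eqref{eq:own}, owners of degree above $K=LR^{1/20}$ hold at most
$LNR^{1/50-1/20}$ members. By Lemma~\ref{lem:life} with $\kappa=c_0L$, the other
owners hold at most $CLNR^{1/10-1/4}+N$ members on average. Now apply
\eqref{eq:window}.

In the third group both birth degrees are at least $LR^{1/50}$. Apply
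Proposition~\ref{prop:double} to those of the values $R^{(1+\gamma)^l/50}$,
$l\ge0$, that are at most $N^{2/3}/L$. The bounds form a geometric series with
sum at most $CLN/\log R$.

This leaves the edges whose birth degrees are both at least $N^{2/3}$. Let both
endpoints own them and take $W=N^{1.2}$. Their birth rate is at most
$CL^2N^{-1/3}$, so at most $CN$ are born in an interval of length $W+1$. By
Lemma~\ref{lem:life} with $\kappa=1$ and $K=N^{0.55}$, on average $o(N)$ of them
have an endpoint of degree at most $N^{0.55}$. The others lie inside a set of at
most $LN^{0.45}$ vertices, which spans $o(N)$ edges because the graph is simple.
By \eqref{eq:window}, there are never more than $CN$ such edges. Finally,
$N\le LN/\log R$ for large $L$.
\end{proof}

\subsection{Proof of coexistence}

We continue with the reverse rule. Put $f(k)=(1-k/L)_+$. The next lemma shows
that the chance of an edge being discordant is nearly unrelated to the degrees
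of its endpoints.

\begin{lemma}\label{lem:mix}
For every $\zeta\in(0,\eta]$ there is $T$ such that the following holds w.o.p.\
for large $L$, with $t_0=T/\beta+1$. For each $t\in[t_0,\vartheta]$ there are
$s\in[t-t_0,t)$ and $u\in[-1,1]$ with $|u-m_s|\le C\eta$ such that, at time $t$,
\[
\Big|\sum_vh(k_v)\Big(p_v-\frac{1-u^2}2q_v\Big)\Big|\le\zeta N
\qquad\text{for $h\equiv1$ and for $h=f$.}
\]
\end{lemma}

\begin{proof}
Let $R$ be large in terms of $\zeta$ and put $T=R^3$. The constants in
$O_R(\cdot)$ may depend on $R$. Choose $s\in N^{-1}\mathbb N_0$ with
$0\le t-s-T/\beta\le1/N$. We condition on the past at time $s$. We may assume
that \eqref{eq:good} and the conclusions of Lemmas~\ref{lem:low}
and~\ref{lem:cut} and Proposition~\ref{prop:volume} hold at that time.

\emph{Step 1: fixing the graph.} Let $P_t(i,j)=\1\{ij\in E_t\}/k_i(t)$, with a
zero row if $i$ is isolated. W.o.p.\ there are $O_R(N)$ rewirings during
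$[s,s+t_0]$. If $d$ edges at $i$ change, then row $i$ changes by at most
$\min(2,2d/k_i(s))$ in $\ell^1$. Hence
\begin{equation}\label{eq:P}
\sum_{i,j}|P_{t'}(i,j)-P_s(i,j)|=O_R(N/L)\qquad\text{for }s\le t'\le t .
\end{equation}
Call an edge of $G_s$ regular if both its degrees lie in $[c_0L,RL]$. Put
$w(i,j)=P_s(i,j)h(k_j(s))$ on regular edges and $w=0$ elsewhere. The entries of
$w$ are at most $1/(c_0L)$, its row sums at most $1$, and its column sums at
most $R/c_0$. The other edges carry $P_s$-mass at most $CN/\log R$. Since $h$ is
$1/L$-Lipschitz, the sum in the lemma equals
\begin{equation}\label{eq:w}
\frac12\sum_{i,j}w(i,j)\big(u^2-\sigma_i(t)\sigma_j(t)\big)
+O(N/\log R)+O_R(N/L).
\end{equation}

\emph{Step 2: averaging the opinions.} Define the Markov generator
$(\cA X)_v=\sum_iP_s(i,v)(X_i-X_v)$ and put $H_r=e^{r\cA}$. The rows of $P_s$
sum to at most $1$, so the columns of $H_r$ sum to at most $e^r$. For
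$0\le r\le T$ let
\[
X(r)=H_{T-r}\,\sigma(s+r/\beta),\qquad Z(r)=\sum_{i,j}w(i,j)X_i(r)X_j(r).
\]
If the graph stayed equal to $G_s$, then $X(r)$ would be a martingale. By
\eqref{eq:P}, its actual drift has $\ell^1$-norm $O_R(N/L)$. A flip changes $X$
by at most $2e^T$ in $\ell^1$. It therefore changes $Z$ by $O_R(1)$, and the
part of this change that is quadratic in the jump is at most $4e^{2T}/(c_0L)$.
Flips occur at rate at most $N$ in the time $r$. So $Z$ has drift $O_R(N/L)$,
and Freedman's inequality gives $Z(T)=Z(0)+O_R(N/L)$ w.o.p. In the remaining
time of length at most $1/N$, w.o.p.\ at most $N/L$ arrows occur. Thus we may
replace $\sigma(t)$ by $X:=X(0)$ in \eqref{eq:w}.

\emph{Step 3: $X$ is almost constant.} In this step all degrees are taken at
time $s$. On the non-isolated vertices, $\cA$ is reversible for the weights
$1/k_v$. Its Dirichlet form decreases along the semigroup, and so
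\[
\sum_{ij\in E_s}\frac{(X_i-X_j)^2}{k_ik_j}\le\frac1{2T}\sum_{v:k_v>0}\frac1{k_v}
\le\frac{CN}{LT}.
\]
Apply the Cauchy--Schwarz inequality to the edges with both degrees at most
$RL$, and Proposition~\ref{prop:volume} to the others. This gives
$\sum_{ij\in E_s}|X_i-X_j|\le CLN/\log R$. Let $u$ be a median of $X$. By
Lemma~\ref{lem:cut}, $\sum_v|X_v-u|\le CN/\log R$. Since
$|X_iX_j-u^2|\le|X_i-X_j|+2|X_i-u|$, the expression \eqref{eq:w} is
$O(N/\log R)+O_R(N/L)$. This is at most $\zeta N$ if first $R$ and then $L$ is
large.

Finally, $\sum_vX_v/k_v=\sum_v\sigma_v(s)/k_v$, where we sum over non-isolated
vertices. By \eqref{eq:good} and Lemma~\ref{lem:low}, the weights $L/k_v$ differ
from $1$ by at most $C\eta N$ in total. Hence $|u-m_s|\le C\eta$.
\end{proof}

With $h\equiv1$, and since almost no vertex is isolated, we obtain
\begin{equation}\label{eq:a}
\big|a_t-\tfrac12(1-u^2)\big|\le2\zeta\qquad\text{for }t\in[t_0,\vartheta].
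\end{equation}
The next lemma fixes $\zeta$, and with it $T$ and $t_0\le T/\delta+1$.

\begin{lemma}\label{lem:degrees}
W.o.p., $\sum_v|k_v-L|<\eta LN$ for all $t\le\vartheta$.
\end{lemma}

\begin{proof}
Put $\bar f=N^{-1}\sum_vf(k_v)=(2LN)^{-1}\sum_v|k_v-L|$. Let
$F(k)=\sum_{l>k}f(l)$ and $Y=(LN)^{-1}\sum_vF(k_v)$. Comparison with an integral
gives $\frac L2f^2-1\le F\le Lf$. Therefore
\[
\tfrac12\bar f^{\,2}-\tfrac1L\le Y\le\bar f .
\]
Put $\eta'=\eta^2/20$. It suffices to show that $Y\le2\eta'$.

Let $t\in[t_0,\vartheta)$ and suppose that $Y\ge\eta'$. By \eqref{eq:rates},
Lemma~\ref{lem:mix} and \eqref{eq:a}, the drift of $LNY$ is at most
\[
\sum_vf(k_v)(p_v-a)+\frac NL+L+1\le\frac{1-u^2}2\sum_vf(k_v)(q_v-1)+4\zeta N,
\]
and $(1-u^2)/2\ge\alpha/2$. For $k\le l$ we have $1/k-1/l\ge(f(k)-f(l))/L$. So
\eqref{eq:edge} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq: }
\sum_vf(k_v)(q_v-1)\le-\frac2{L^2N}\Big(\sum_{vw\in E}|f(k_v)-f(k_w)|\Big)^2 .
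\end{equation}

By Proposition~\ref{prop:volume} there is $R'=R'(\eta)$ such that the degrees
above $R'L$ add up to at most $\eta'LN/2$. Since
$\sum_v(k_v-L)_+=\bar fLN\ge\eta'LN$, at least $\eta'N/(2R')$ vertices have
$f(k_v)=0$. Let $f_*$ be a median of the values $f(k_v)$. Distinguishing the
cases $f_*\ge\eta'/2$ and $f_*<\eta'/2$, we get
\[
\sum_v|f(k_v)-f_*|\ge\frac{\eta'^2N}{4R'} .
\]
By Lemma~\ref{lem:cut}, for large $L$ the right-hand side of \eqref{eq: } is at
most $-c_2N$, where $c_2>0$ depends only on $\delta$ and $\eta$. We now fix
$\zeta=\min(\eta,\alpha c_2/16)$. Then $Y$ has drift at most $-\alpha c_2/(4L)$
whenever $Y\ge\eta'$.

By (H1) we have $Y_0\le2L^{-1/3}$, and a rewiring increases $Y$ by at most
$1/(LN)$. So w.o.p.\ $Y<\eta'$ up to time $t_0$. Afterwards, apply
Lemma~\ref{lem:conc}(b) with $\varepsilon=\alpha c_2/(4L)$ from the start of
each excursion of $Y$ above $\eta'$. This gives
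$Y\le\eta'+1/(LN)+\varepsilon\le2\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Let $\Gamma$ be a geometric random variable with
$\mathbb P(\Gamma\ge l)=(1+2\beta)^{-l}$ for $l\ge0$. Define
\[
g(k)=\IE\Big[\frac L{\max(k-\Gamma,1)}\Big],\qquad
M=\frac1N\sum_v\sigma_vg(k_v).
\]
Conditioning on whether $\Gamma=0$ gives $(1+2\beta)g(k)-g(k-1)=2\beta L/k$ for
$k\ge1$. We compute the drift of $NM$. Since $0<g\le L$, replacing $r_v^-$ by
$p_v$ and $r_v^+$ by $a$ causes an error $O(L^2)$, by \eqref{eq:rates}. Flips
and losses then contribute
\[
\sum_{v:k_v>0}\sigma_vp_v\big(-2\beta g(k_v)+g(k_v-1)-g(k_v)\big)
=-2\beta L\sum_{vw\text{ discordant}}\frac{\sigma_v+\sigma_w}{k_vk_w}=0 .
\]
Only the gains remain, and they contribute
$-a\sum_v\sigma_v(g(k_v)-g(k_v+1))$.

The tail of $\Gamma$ is exponential, uniformly in $\beta\ge\delta$. So for
$k\ge c_0L$,
\[
g(k)=\frac Lk+O(L^{-1}),\qquad g(k)-g(k+1)=\frac L{k^2}+O(L^{-2}).
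\]
Vertices of smaller degree are negligible by Lemma~\ref{lem:low}. With
\eqref{eq:good} we conclude that, up to time $\vartheta$,
\begin{equation}\label{eq:M}
M=m+O(\eta),\qquad\text{and $M$ has drift }-\frac aL\big(M+O(\eta)\big).
\end{equation}
We apply Lemma~\ref{lem:conc}(b) to $M$ with $\varepsilon=\eta/L$. In particular
$M$ changes by at most $\eta$ in time $t_0$. So \eqref{eq:a} becomes
\begin{equation}\label{eq:a2}
a_t=\tfrac12(1-M_t^2)+O(\eta)\qquad\text{for }t\in[t_0,\vartheta].
\end{equation}

Choose $s_1=s_1(\delta)$ such that $|\mu(s)|\le\delta/8$ for $s\ge s_1$. By
\eqref{eq:M}, \eqref{eq:a2} and Gronwall's inequality,
$|M_t-\mu(t/L)|\le C\eta$ for $t\le\min(s_1L,\vartheta)$. Now let $\eta$ be
small in terms of $\delta$. Whenever $|M|\ge\delta/4$, the drift in \eqref{eq:M}
points towards $0$ and has size at least $\alpha\delta/(8L)>\varepsilon$. Hence
$|M_t|\le\delta/3$ for $s_1L\le t\le\vartheta$. Altogether,
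\[
|m_t-\mu(t/L)|\le\delta\quad\text{and}\quad|m_t|<1-\frac\delta2
\qquad\text{for }t\le\vartheta .
\]

So the third condition in \eqref{eq:good} does not fail at time $\vartheta$, and
by Lemma~\ref{lem:degrees} neither does the second. For $t\in[t_0,\vartheta]$,
\eqref{eq:a2} gives $a_t\ge\delta/4-C\eta>\alpha$. For $t\le\min(t_0,\vartheta)$,
apply (H2) to the set of vertices with opinion $+1$. At most $CTN$ edges have
moved, so at least $\delta LN/20-CTN$ edges are discordant. At most $\eta LN$ of
them have both degrees above $2L$. Hence
$a_t\ge\delta/40-\eta>\alpha$ for large $L$.

It follows that, for some $c>0$, we have $\vartheta>e^{cN}$ with probability at
least $1-e^{-cN}$. Since $a>0$ before $\vartheta$, the process is not absorbed.
Finally, $\rho=(LN)^{-1}\sum_vk_vA_v=a+O(\eta)$, so \eqref{eq:a2} gives the
claim on $\rho_t$ for $t\ge L$. Returning to the original unit of time completes
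the proof.
\end{proof}

\subsection{Proof of fast absorption under the direct rule}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
After decreasing $\delta$, it suffices to treat $\delta\le1/250$ and to prove
the theorem with the conclusion $m_{\tau_{\mathrm{abs}}}\ge1-54\delta$. The
argument below involves only a number of rewirings linear in $N$, and their
labels are uniform. So by (H3), with probability tending to $1$, all degrees
stay below $N^{1/4}$.

Put $M=(LN)^{-1}\sum_v\sigma_v(k_v+\frac1{2\beta})$. Now $\sigma_v$ flips at
rate $\beta A_v$. Summing over discordant edges gives
$\sum_v\sigma_vk_vA_v=0$ and $\sum_v\sigma_vp_v=-\sum_v\sigma_vA_v$. Hence flips
contribute $\sum_v\sigma_vp_v$ to the drift of $LNM$. By \eqref{eq:rates}, the
total drift of $LNM$ is
\begin{equation}\label{eq:direct}
\sum_v\sigma_v(p_v-r_v^-+r_v^+)=aN\big(m+O(N^{-3/4})\big).
\end{equation}

\emph{Step 1: the majority grows.} We show that, with probability tending to
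$1$, at some deterministic time $t_1\le CL$,
\begin{equation}\label{eq:t1}
m\ge1-2\delta\qquad\text{and}\qquad\sum_v|k_v-L|\le\delta LN .
\end{equation}
If $m_0\ge1-\delta$, take $t_1=0$. Otherwise let $\mu_+$ solve
$\mu_+'=\frac12\mu_+(1-\mu_+^2)$ with $\mu_+(0)=m_0$, and define $t_1$ by
$\mu_+(t_1/L)=1-\delta$. We work up to time $\min(t_1,\vartheta)$.

Lemmas~\ref{lem:low} and~\ref{lem:cut} apply as they stand. The numbers of gains
of the vertices up to time $t_1$ are dominated by independent Poisson variables
of mean $t_1$. So by (H1), for every large constant $R$, w.o.p.\ the degrees
above $RL$ add up to at most $N$. This replaces Proposition~\ref{prop:volume}.

Lemma~\ref{lem:mix} also remains true. In its proof there are now at most $2N$
non-regular edges, and their $P_s$-mass is $O(N/L)$. Let $P^*$ be the
restriction of $P_s$ to regular edges, and use the generator
$(\cA X)_v=\sum_jP^*(v,j)(X_j-X_v)$. Then \eqref{eq:P} holds with $P^*$ in place
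of $P_s$, and the columns of $H_r$ sum to at most $e^{rR/c_0}$. So Step~2 goes
through, with $e^{TR/c_0}$ in place of $e^T$. In Step~3, $\cA$ is reversible for
the weights $k_v$. The sum of $(X_i-X_j)^2$ over regular edges is therefore at
most $LN/(2T)$, and $\sum_vk_vX_v=\sum_vk_v\sigma_v(s)$. These facts give the
same conclusions as before.

Lemma~\ref{lem:degrees} and the lower bound on $a_t$ in the proof of
Theorem~\ref{thm:reverse} use nothing else about the voting rule. We have
$M=m+O(\eta)$. The martingale part of $M$ is $o(1)$ on $[0,t_1]$ with
probability tending to $1$, by Doob's inequality. Hence \eqref{eq:a2} holds
again, and \eqref{eq:direct} and Gronwall's inequality give
$|m_t-\mu_+(t/L)|\le C\eta$. For small $\eta$ it follows that $\vartheta>t_1$
and that \eqref{eq:t1} holds. W.o.p.\ at most $CLN/\Phi$ arrows occur by time
$t_1$.

\emph{Step 2: absorption.} Let
\[
U=\sum_{v:\sigma_v=-1}\Big(k_v+\frac1{2\beta}\Big)
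=\frac12\Big(LN+\frac N{2\beta}-LNM\Big).
\]
By \eqref{eq:t1} we have $U(t_1)\le3\delta LN$. From time $t_1$ on, count one
step for each contact along a discordant edge. Steps occur at rate $aN/\Phi$. By
\eqref{eq:direct}, as long as $m\ge\frac34$, each step decreases $U$ by at least
$\Phi/3$ in expectation.

Stop after $\lceil10\delta LN/\Phi\rceil$ steps, at absorption, or when
$m<\frac34$, whichever comes first. The increments of $U$ are $O(N^{1/4})$. So,
with probability tending to $1$, after any number $l$ of steps up to the stop,
\[
0\le U\le3\delta LN-\Phi l/3+o(N),
\]
and at most $11\delta LN$ of these steps are rewirings. The displayed bound
excludes the first reason for stopping. The bound on the rewirings gives
$\sum_v|k_v-L|\le23\delta LN$. The number of vertices with opinion $-1$ is
therefore at most $U/L+23\delta N\le27\delta N$. Thus
$m\ge1-54\delta>\frac34$, which excludes the third reason. The process is
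absorbed, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDZ} A.~Basak, R.~Durrett and Y.~Zhang. The evolving voter model on
thick graphs. arXiv:1512.07871, 2015.
\bibitem{BS} R.~Basu and A.~Sly. Evolving voter model on dense random graphs.
\emph{Ann. Appl. Probab.} 27:1235--1288, 2017.
\bibitem{Detal} R.~Durrett, J.~P. Gleeson, A.~L. Lloyd, P.~J. Mucha, F.~Shi,
D.~Sivakoff, J.~E.~S. Socolar and C.~Varghese. Graph fission in an evolving
voter model. \emph{Proc. Natl. Acad. Sci. USA} 109:3682--3687, 2012.
\bibitem{EHS} R.~Eichhorn, F.~Hermann and M.~Seiler. The offended voter model.
arXiv preprint, 2025.
\bibitem{Fr} D.~A. Freedman. On tail probabilities for martingales.
\emph{Ann. Probab.} 3:100--118, 1975.
\bibitem{HN} P.~Holme and M.~E.~J. Newman. Nonequilibrium phase transition in
the coevolution of networks and opinions. \emph{Phys. Rev. E} 74:056108, 2006.
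\bibitem{NKB} C.~Nardini, B.~Kozma and A.~Barrat. Who's talking first? Consensus
or lack thereof in coevolving opinion formation models. \emph{Phys. Rev. Lett.}
100:158701, 2008.
\bibitem{RG} T.~Rogers and T.~Gross. Consensus time and conformity in the
adaptive voter model. \emph{Phys. Rev. E} 88:030102, 2013.
\bibitem{SAR} V.~Sood, T.~Antal and S.~Redner. Voter models on heterogeneous
networks. \emph{Phys. Rev. E} 77:041121, 2008.
\bibitem{SES} K.~Suchecki, V.~M. Egu\'iluz and M.~San Miguel. Conservation laws
for the voter model in complex networks. \emph{Europhys. Lett.} 69:228--234,
2005.
\bibitem{TKSH} J.~Toruniewska, K.~Ku{\l}akowski, K.~Suchecki and J.~A.
Ho{\l}yst. Coupling of link- and node-ordering in the coevolving voter model.
\emph{Phys. Rev. E} 96:042306, 2017.
\end{thebibliography}
\end{document}
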